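\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Int}{Int}

\begin{document}

\title{Contractible 3-manifolds with and without the double 3-space property: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garity, Repov\v{s} and Wright proved that uncountably many contractible open 3-manifolds are the union of two copies of $\RR^3$ meeting in a copy of $\RR^3$, and that uncountably many are not. We give a short proof of both statements, for the same two families of manifolds. The first family is split by removing two slabs from each torus of a defining sequence. The second is handled by an infinite descent on loops, using only linking numbers and the Mayer--Vietoris sequence.
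\end{abstract}
\maketitle

\section{Introduction}

Gabai \cite{Gab11} discovered that Whitehead's contractible 3-manifold \cite{Whi35} is covered by two open sets $U$ and $V$ with $U$, $V$ and $U\cap V$ all homeomorphic to $\RR^3$. A 3-manifold with such a cover is said to have the \emph{double 3-space property}. Garity, Repov\v{s} and Wright \cite{GRW18} asked whether further contractible 3-manifolds share the property, and whether all of them do. They settled both questions with two families of ascending unions of solid tori, whose definitions are recalled in Sections \ref{GabaiSec} and \ref{McMSec}.

\begin{main}[\cite{GRW18}]\leavevmode
\begin{enumerate}
\item[1)] Every Gabai manifold has the double 3-space property.
\item[2)] No McMillan manifold is the union of two copies of $\RR^3$.
\end{enumerate}
Each family consists of contractible open 3-manifolds and contains uncountably many homeomorphism types.
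\end{main}

We give a simpler proof. For 1), the argument of \cite{GRW18} builds Cantor sets of meridional disks that match exactly from each torus to the next. We keep the idea, used there, of exhausting $U$, $V$ and $U\cap V$ by open cells. But this needs only inclusions between consecutive stages, and two slabs in each torus provide them.

For 2), the argument of \cite{GRW18} extends the interlacing theory of Wright \cite{Wri89} and Ancel and Starbird \cite{AS89} for meridional disks with holes, and it quotes its key estimate from \cite[Lemma A10]{Wri89}. We keep the idea of counting alternations, but we count them on loops. An essential loop in one torus yields an essential loop in the next that alternates fewer times between $U$ and $V$. No disks with holes and no result of interlacing theory are needed. The underlying fact, that a Whitehead Link unrolls to a chain of linked rings, is classical.

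Uncountability follows from McMillan's argument \cite{McM62} once the geometric index of a Gabai Link is known. That index is found by cutting and pasting disks in \cite{GRW18} and, more systematically, in \cite{AGRW17}. In the Appendix we obtain it by counting Fox 3-colorings.

\section{Definitions and Preliminaries}\label{PrelimSec}

Manifolds and solid tori are piecewise linear, and homology has integer coefficients. The \emph{winding number} of a loop in a solid torus $T=B^2\times S^1$ is its class in $H_1(T)=\ZZ$. The loop is \emph{essential} in $T$ if this number is not zero.

A \emph{defining sequence} for a 3-manifold $M$ is a sequence of solid tori with $T_i\subset\Int T_{i+1}$ and $M=\bigcup_{i\ge0}T_i$. Any sequence of pairs $T'\subset\Int T$ gives such a manifold, by identifying the outer torus of each pair with the inner torus of the next. If the core of each $T_i$ is inessential in $T_{i+1}$, then all homotopy groups of $M$ vanish, so $M$ is contractible.

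\begin{definition}
A \emph{clasp} in $B^2\times[0,1]$ is a pair of arcs, one with both ends in $B^2\times\{0\}$ and one with both ends in $B^2\times\{1\}$, hooked together like consecutive rings of a chain. Its diagram has two crossings, and each arc is the overpass at one of them. Either handedness is allowed.

A \emph{clasped $k$-braid} is a simple closed curve in $B^2\times S^1$ obtained from the diagram of a closed $k$-strand braid by replacing some of the crossings (possibly none) with clasps. A pair $T'\subset T$ is a \emph{Whitehead Link} if $T'$ is a tube around the clasped 2-braid with one clasp and no other crossings.
\end{definition}

\begin{definition}
For solid tori $T'\subset\Int T$, the \emph{geometric index} $N(T',T)$ is the least number of points in which a meridional disk of $T$ meets the core of $T'$ transversely.
\end{definition}

Besides standard PL and algebraic topology, we use three classical theorems.
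\begin{itemize}
\item (Brown \cite{Bro61}) The union of an increasing sequence of open sets, each homeomorphic to $\RR^3$, is homeomorphic to $\RR^3$.
\item (Schubert \cite{Sch53}) If $T_0\subset\Int T_1$ and $T_1\subset\Int T_2$ are solid tori, then $N(T_0,T_2)=N(T_0,T_1)\,N(T_1,T_2)$.
\item (Moise \cite{Moi52}) Homeomorphic PL 3-manifolds are PL homeomorphic.
\end{itemize}
The last two enter only in the following argument from \cite{McM62}.

\begin{lemma}\label{CountLemma}
For each odd prime $q$, let a pair of solid tori of geometric index $2q$ be given. Then uncountably many pairwise non-homeomorphic 3-manifolds have defining sequences made from these pairs.
\end{lemma}

\begin{proof}
For each nonempty set $\Sigma$ of odd primes, build a manifold $M_\Sigma$ from the pairs with $q\in\Sigma$, using each of them infinitely often. Suppose that $q\in\Sigma-\Sigma'$ and that $M_\Sigma$ and $M_{\Sigma'}$ are homeomorphic. We may then regard their defining sequences $(T_i)$ and $(T_i')$ as lying in one PL manifold. Choose $a$ with $T_0'\subset\Int T_a$, then $b>a$ with $q\mid N(T_a,T_b)$, and then $c$ with $T_b\subset\Int T_c'$. By Schubert's formula, $q$ divides $N(T_0',T_c')$. But this index is a product of numbers $2q'$ with $q'\in\Sigma'$, a contradiction.
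\end{proof}

\section{Every Gabai Manifold Has the Double 3-space Property}\label{GabaiSec}

\subsection{Gabai Manifolds}

\begin{definition}\label{GabaiDef}
Cut $T=B^2\times S^1$ along four disks $B^2\times\{s\}$ into chambers $P,R,Q,L$, in cyclic order. Let $J$ be a simple closed curve that meets
\begin{itemize}
\item each of $P$ and $Q$ in a braid on $2n$ strands,
\item $R$ in $n$ clasps, side by side, and
\item $L$ in $n-1$ clasps and two straight arcs from $P$ to $Q$, side by side.
\end{itemize}
If $T'$ is a thin tube around $J$, then $T'\subset T$ is a \emph{Gabai Link of order $n$}. A \emph{Gabai manifold} is a 3-manifold with a defining sequence in which all consecutive pairs are Gabai Links.
\end{definition}

This describes in words the links drawn in \cite[Figure 1]{GRW18}, with the braids and the handedness of the clasps left arbitrary. For an example of order $n$, replace every crossing of the closed braid $(\sigma_1\sigma_3\cdots\sigma_{2n-1})(\sigma_2\sigma_4\cdots\sigma_{2n-2})$ by a clasp. For $n=1$ this is the Whitehead Link. No arc of $J$ runs through $R$ from one end to the other, so $J$ is inessential in $T$. Hence Gabai manifolds are contractible.

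\subsection{Markings of a Solid Torus}

\begin{definition}
A \emph{marking} of a solid torus $T$ is an ordered pair of slabs $(P,Q)=(B^2\times I,\,B^2\times I')$, where $I$ and $I'$ are disjoint closed arcs of $S^1$ and $T=B^2\times S^1$ is any product structure.
\end{definition}

Any two markings of $T$ are ambient isotopic. Indeed, a marking is a regular neighborhood of an ordered pair of disjoint meridional disks. The first disk is unique up to isotopy, and the second is then unique up to isotopy in the ball obtained by cutting along the first.

\begin{lemma}\label{MarkLemma}
Let $T'\subset T$ be a Gabai Link. For every marking $(P',Q')$ of $T'$ there is a marking $(P,Q)$ of $T$ such that
\begin{enumerate}
\item[(a)] $P\cap T'\subset P'$ and $Q\cap T'\subset Q'$, and
\item[(b)] $T'-(P'\cup Q')$ lies in a single component of $T-(P\cup Q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with the chambers $P$ and $Q$ of Definition \ref{GabaiDef}. Deleting the interiors of the two straight arcs in $L$ cuts $J$ into two arcs. No arc of a clasp joins $P$ to $Q$, so one of these two arcs contains $J\cap P$ and the other contains $J\cap Q$. The portions of the tube $T'$ around them form a marking $(P'',Q'')$ of $T'$ that satisfies (a). It also satisfies (b), because the rest of $T'$ lies in $L-(P\cup Q)$.

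Now take an isotopy of $T'$ carrying $(P'',Q'')$ to $(P',Q')$. Extend it to $T$ using a collar of $\partial T'$, and replace $(P,Q)$ by its image.
\end{proof}

\subsection{Main Result on Gabai Manifolds}

\begin{theorem}\label{GabaiTheorem}
Every Gabai manifold $M$ has the double 3-space property.
\end{theorem}

\begin{proof}
Mark $T_0$ arbitrarily, and apply Lemma \ref{MarkLemma} repeatedly to obtain markings $(P_i,Q_i)$ of all the tori $T_i$. Put
\[
U_i=\Int T_i-P_i,\qquad V_i=\Int T_i-Q_i .
\]
These are open 3-cells with union $\Int T_i$, and $U_i\cap V_i$ consists of two disjoint open 3-cells. By (a), $U_i\subset U_{i+1}$ and $V_i\subset V_{i+1}$. By (b), $U_i\cap V_i$ lies in one component $W_{i+1}$ of $U_{i+1}\cap V_{i+1}$, so that
\[
W_i\subset U_i\cap V_i\subset W_{i+1}\qquad(i\ge1).
\]
Thus $U=\bigcup U_i$ and $V=\bigcup V_i$ cover $M$, and $U\cap V=\bigcup W_i$. By Brown's theorem all three sets are homeomorphic to $\RR^3$.
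\end{proof}

\begin{corollary}
Uncountably many pairwise non-homeomorphic contractible open 3-manifolds have the double 3-space property.
\end{corollary}

\begin{proof}
The core of the inner torus of a Gabai Link of order $q$ is a clasped $2q$-braid, so the link has index $2q$ by Lemma \ref{IndexLemma}. Apply Lemma \ref{CountLemma} and Theorem \ref{GabaiTheorem}.
\end{proof}

\section{Linking in the Universal Cover}\label{LinkSec}

In this section $T$ is a solid torus in an open 3-manifold $M$. We write $p\colon\wt T\to T$ for its universal cover and $t$ for the generator of the covering group. We regard $\wt T$ as $B^2\times\RR\subset\RR^3$, so that disjoint 1-cycles in $\wt T$ have a linking number. For an open set $U\subset M$, put $\wt U=p^{-1}(U\cap T)$.

\begin{definition}
An open set $U\subset M$ is \emph{small for $T$} if $H_1(U)=0$ and no loop in $U\cap T$ is essential in $T$.
\end{definition}

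\begin{lemma}[\textbf{Unlinking Lemma}]\label{UnlinkLemma}
Let $U$ be small for $T$, and let $W$ be a component of $\wt U$. Then $p$ is one-to-one on $W$, and every 1-cycle in $W$ has linking number zero with every loop in $\Int\wt T-W$.
\end{lemma}

\begin{proof}
A path in $W$ between distinct points with the same image would project to an essential loop in $U\cap T$. So $p$ maps $W$ homeomorphically onto a component of $U\cap T$. The Mayer--Vietoris sequence
\[
H_1(U\cap\partial T)\longrightarrow H_1(U\cap T)\oplus H_1(U-\Int T)\longrightarrow H_1(U)=0
\]
shows that $H_1(U\cap\partial T)\to H_1(U\cap T)$ is onto. Hence any 1-cycle $z$ in $W$ is homologous in $W$ to a cycle in $\partial\wt T$. That cycle is homologous in $\partial\wt T$ to a multiple of $\partial B^2\times\{s\}$, for any $s$. Given a loop $\kappa$ in $\Int\wt T-W$, take $s$ so large that the disk $B^2\times\{s\}$ misses $\kappa$. Then $z$ bounds in the complement of $\kappa$.
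\end{proof}

\begin{definition}
Suppose $M=U\cup V$ with $U$ and $V$ open. A loop has \emph{$m$ pieces} if it is a product of $m\geq1$ paths, each lying in $U$ or in $V$.
\end{definition}

By compactness, every loop can be divided into finitely many pieces.

\begin{lemma}[\textbf{Shortcut Lemma}]\label{ShortLemma}
Suppose $M=U\cup V$, where $U$ and $V$ are small for $T$. Let $\gamma$ be a loop in $\Int T$ with $m$ pieces that lifts to a loop $\wt\gamma$ in $\wt T$. Suppose that, for some $n\ge2$, the loops $\wt\gamma$ and $t^n\wt\gamma$ are disjoint and have nonzero linking number. Then $T$ contains an essential loop with fewer than $m$ pieces.
\end{lemma}

\begin{proof}
Let $\alpha_1,\dots,\alpha_m$ be the pieces of $\wt\gamma$ in cyclic order. Assign each $\alpha_i$ to one of the sets $\wt U$, $\wt V$ that contains it, and let $W_i$ be the component of that set containing $\alpha_i$.

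We first show that $\wt\gamma$ is a sum of cycles, each lying in a single $W_i$. Write $\wt\gamma=a+b$, where $a$ is the sum of the pieces assigned to $\wt U$ and $b$ is the sum of the others. The 0-cycle $\partial a=-\partial b$ represents the Mayer--Vietoris boundary of $[\wt\gamma]\in H_1(\wt T)=0$. So $\partial a=\partial c$ for some 1-chain $c$ in $\wt U\cap\wt V$. Discard the part of $c$ in those components of $\wt U\cap\wt V$ that contain no point of $\partial a$. Each remaining component contains a common endpoint of a piece of $a$ and a piece of $b$, so it lies in the sets $W_i$ of both pieces. Therefore, in
\[
\wt\gamma=(a-c)+(b+c),
\]
the cycle $a-c$ lies in the union of the $W_i$ coming from $\wt U$, and $b+c$ lies in the union of the $W_i$ coming from $\wt V$. Splitting these two cycles by components gives the required sum.

If $t^n\wt\gamma$ missed every $W_i$, its linking number with $\wt\gamma$ would be zero by Lemma \ref{UnlinkLemma}. So there is a point $x$ on some $\alpha_j$ such that $t^nx$ lies in some $W_i$. Travel from $x$ along $\wt\gamma$ to $\alpha_i$, in the direction that uses fewer pieces, and continue inside $W_i$ to $t^nx$. This path projects to a loop $\delta$ in $T$ with winding number $n$ and at most $\lfloor m/2\rfloor+1$ pieces. If $m\ge3$, this is fewer than $m$, as required.

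It remains to rule out $m\le2$, in which case $\delta$ has at most two pieces. Consider the exact sequence
\[
H_1(U\cap T)\oplus H_1(V\cap T)\longrightarrow H_1(T)\xrightarrow{\ \partial_*\ }H_0(U\cap V\cap T).
\]
The first map is zero because $U$ and $V$ are small, so $\partial_*[\delta]\ne0$. Thus $\delta$ has one piece in each set, and $\partial_*[\delta]$ is the difference of two distinct basis elements of the free abelian group $H_0(U\cap V\cap T)$, given by the endpoints of the pieces. Such a difference is not divisible by $n\ge2$. But $[\delta]$ is divisible by $n$, a contradiction.
\end{proof}

\section{No McMillan Manifold Is a Union of Two 3-spaces}\label{McMSec}

\begin{definition}
Let $S\subset\Int T$ be a solid torus whose core has winding number $n$ in $T$, and let $T'\subset S$ be a Whitehead Link. Then $T'\subset T$ is a \emph{McMillan Link of order $n$}. A \emph{McMillan manifold} is a 3-manifold with a defining sequence in which all consecutive pairs are McMillan Links of order at least 2.
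\end{definition}

The core of $T'$ is inessential in $S$, so McMillan manifolds are contractible.

\begin{lemma}\label{ChainLemma}
Let $T'\subset T$ be a McMillan Link of order $n$, and let $\gamma$ be an essential loop in $T'$. Then any lift $\wt\gamma$ of $\gamma$ to $\wt T$ is a loop that is disjoint from $t^n\wt\gamma$ and has nonzero linking number with it.
\end{lemma}

\begin{proof}
The component $\wt S$ of $p^{-1}(S)$ containing $\wt\gamma$ is the universal cover of $S$, and its covering group is generated by $t^n$. In $\wt S$ the torus $T'$ lifts to an infinite chain of disjoint solid tori, each joined to its translate under $t^n$ by one clasp. Consecutive cores have linking number $\pm1$ in the open cell $\Int\wt S$, hence also in $\RR^3$. If $\gamma$ has winding number $w\ne0$ in $T'$, then $\wt\gamma$ and $t^n\wt\gamma$ have linking number $\pm w^2$.
\end{proof}

\begin{lemma}\label{SmallLemma}
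In a McMillan manifold with defining sequence $(T_i)$, every open set $U$ homeomorphic to $\RR^3$ is small for every $T_i$.
\end{lemma}

\begin{proof}
Suppose that $U$ contains an essential loop of some $T_i$. This loop lies in an open 3-cell $B\subset U$ with compact closure. For large $k$ we have $B\subset T_k$, and then $B$, being simply connected, contains no essential loop of $T_k$. So for some $j$ the cell $B$ contains an essential loop $\gamma$ of $T_j$ and is small for $T=T_{j+1}$.

Let $n$ be the order of $T_j\subset T$, and let $W$ be the component of $\wt B$ containing a lift $\wt\gamma$. Since $p$ is one-to-one on $W$, the loop $t^n\wt\gamma$ misses $W$. By Lemma \ref{UnlinkLemma} it has linking number zero with $\wt\gamma$, contrary to Lemma \ref{ChainLemma}.
\end{proof}

\begin{theorem}\label{McMTheorem}
No McMillan manifold $M$ is the union of two copies of $\RR^3$.
\end{theorem}

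\begin{proof}
Suppose that $M=U\cup V$ with $U$ and $V$ homeomorphic to $\RR^3$. Both sets are open by invariance of domain, and they are small for every $T_i$ by Lemma \ref{SmallLemma}. If $T_i$ contains an essential loop with $m$ pieces, then Lemmas \ref{ChainLemma} and \ref{ShortLemma} give an essential loop in $T_{i+1}$ with fewer than $m$ pieces. Starting from the core of $T_0$, we obtain an infinite strictly decreasing sequence of positive integers, which is impossible.
\end{proof}

\begin{corollary}
Uncountably many pairwise non-homeomorphic contractible open 3-manifolds are not the union of two copies of $\RR^3$, and so lack the double 3-space property.
\end{corollary}

\begin{proof}
Take $S$ to be a tube around the closed $q$-braid $\sigma_1\cdots\sigma_{q-1}$. By Lemma \ref{IndexLemma}, $N(S,T)=q$ and $N(T',S)=2$, so this McMillan Link has index $2q$. Apply Lemma \ref{CountLemma} and Theorem \ref{McMTheorem}.
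\end{proof}

\section{Remarks and Questions}

Each proof uses a single feature of its links. Theorem \ref{GabaiTheorem} holds for any defining sequence whose consecutive pairs satisfy the conclusion of Lemma \ref{MarkLemma}. Theorem \ref{McMTheorem} holds whenever each pair satisfies the conclusion of Lemma \ref{ChainLemma} for some $n\ge2$. These two criteria do not give the characterization asked for in \cite{Gab11} and \cite{GRW18}. In particular, the second says nothing when the linking numbers vanish.

\begin{question}
Is there a version of the Shortcut Lemma for lifts that are linked but have linking number zero?
\end{question}

\section{Appendix: Geometric Index of Clasped Braids}

The following lemma is also a consequence of the chamber method of \cite{AGRW17}. Our proof uses Fox colorings \cite{Fox62}. It combines the familiar fact that a clasp acts on 3-colorings as a crossing does (see \cite{Prz11}) with an argument on the two ends of an infinite cyclic cover, in the spirit of \cite{Mil68}.

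\begin{lemma}\label{IndexLemma}
A tube around a clasped $k$-braid $J\subset T$ has geometric index $k$.
\end{lemma}

\begin{proof}
Call a disk $B^2\times\{s\}$, in $T$ or in $\wt T=B^2\times\RR$, \emph{level} if it avoids the crossings and clasps. A level disk of $T$ meets $J$ in $k$ points, so the index is at most $k$.

Let $K$ be the preimage of $J$ in $\wt T$, and let $Y=\wt T-K$. As base point we use a line $\{*\}\times\RR\subset\partial\wt T$ lying above the diagram of $K$. A \emph{coloring} is a homomorphism from $\pi_1(Y)$ to the symmetric group $S_3$ that sends every meridian of $K$ to a transposition. By the Wirtinger presentation, this amounts to labelling the arcs of the diagram by elements of $\ZZ/3$ so that the three labels at each crossing have sum zero.

At a crossing of the braid, any two labels on one side determine exactly one pair of labels on the other. The same holds at a clasp. To see this, let $a,b$ be the labels on one side and $c,d$ those on the other, with $b$ and $c$ on the overpasses. The relations are
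\[
a+b+c=0,\qquad b+c+d=0,
\]
and they can be solved uniquely for either pair. So every labelling of the $k$ strands at a level disk extends to exactly one coloring. Thus there are $3^k$ colorings, and two colorings that agree on one level disk are equal.

Now let $D$ be a meridional disk of $T$ that meets $J$ transversely in $r$ points. After an isotopy near $\partial T$, we may assume that $\partial D$ is a circle $\partial B^2\times\{s\}$. Lift $D$ to a disk $\wt D$ in $\wt T$ and put $F=\wt D-K$, so that $\pi_1(F)$ is generated by $r$ meridians. The surface $F$ divides $Y$ into two parts $Y_-$ and $Y_+$, each of which contains a punctured level disk.

Suppose that two colorings $\rho_-$ and $\rho_+$ agree on $\pi_1(F)$. By van Kampen's theorem there is a coloring $\rho$ that equals $\rho_-$ on $\pi_1(Y_-)$ and $\rho_+$ on $\pi_1(Y_+)$. It agrees with each of $\rho_-$ and $\rho_+$ on a level disk, so $\rho_-=\rho=\rho_+$. A coloring is therefore determined by its values on $r$ meridians. Hence $3^k\le3^r$, and $r\ge k$.
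\end{proof}

\end{document}
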